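\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,bm}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Maxwell--Stefan--Fourier systems]{Maxwell--Stefan--Fourier systems
with slowly growing heat conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Global weak solutions to the Maxwell--Stefan--Fourier equations with Soret and
Dufour effects are constructed in any space dimension. Earlier results for the fully
coupled system require a heat conductivity that grows quadratically in the
temperature $\theta$. For diffusion matrices of Maxwell--Stefan type, it is shown that
arbitrarily slow growth suffices, and that the temperature then lies in $L^p$ for every
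$p<\infty$. Growth of order $\theta^\alpha$ makes $\exp(\theta^\sigma)$ integrable for all
$\sigma<\alpha/2$. Bounded conductivities are admitted if they are large compared to
the Dufour coefficients. The proof combines a localized entropy inequality
with an induction over scales, which shows that hot regions are sparse.
The solutions have the weak--strong uniqueness property, without
a boundedness assumption on their temperature. For nondegenerate diffusion matrices in
$d$ dimensions, the growth exponent is lowered from $2$ to any $\alpha>1-1/d$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

In a fluid mixture, temperature gradients transport mass (Soret effect)
and concentration gradients transport heat (Dufour effect). The second effect destroys
the maximum principle for the temperature, and the bounds provided by energy and entropy
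do not make the energy flux integrable. Helmer and J\"ungel \cite{HeJu21}, and later
Georgiadis and J\"ungel \cite{GeJu24}, obtained global weak solutions by assuming that the
heat conductivity is comparable to $1+\theta^2$. Kinetic theory predicts much slower growth,
namely $\theta^{1/2}$ for hard spheres. In this paper, we show that no particular rate of
growth is needed, and that the temperature is far more integrable than was known, even
in the quadratic case.

\subsection{Model equations}

The unknowns are the partial mass densities $\bm\rho=(\rho_1,\ldots,\rho_n)$ and the
temperature $\theta$. They solve, in a bounded domain $\Omega\subset\R^d$,
\begin{align}
  & \pa_t\rho_i + \diver J_i = r_i, \quad
  J_i = -\sum_{j=1}^n M_{ij}\na q_j - M_i\na\frac{1}{\theta},
  \quad i=1,\ldots,n, \label{1.eq1} \\
  & \pa_t(\rho\theta) + \diver J_e = 0, \quad
  J_e = -\kappa\na\theta - \sum_{j=1}^n \widetilde M_j\na q_j, \label{1.eq2}
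\end{align}
together with
\begin{equation}\label{1.bic}
  J_i\cdot\nu=0,\quad J_e\cdot\nu=\lambda(\theta-\theta_0)\quad\mbox{on }\pa\Omega,
  \qquad \rho_i(0)=\rho_i^0,\quad\theta(0)=\theta^0\quad\mbox{in }\Omega.
\end{equation}
Here $\rho=\sum_i\rho_i$ is the total density, $q_i=m_i^{-1}\log\rho_i-\log\theta$ are the
thermo-chemical potentials, $m_i>0$ are the molar masses, $\theta_0$ is the
ambient temperature, and $\nu$ is the outer normal. The reaction rates $r_i$ and all
coefficients are functions of $(\bm\rho,\theta)$, subject to
\begin{equation}\label{1.sum}
  \sum_{i=1}^n M_{ij}=\sum_{i=1}^n M_{ji}=\sum_{i=1}^n M_i
  =\sum_{i=1}^n\widetilde M_i=\sum_{i=1}^n r_i=0 .
\end{equation}
Hence $\rho=\sum_i\rho_i^0$ is a given function of $x$, and we work with the mass
fractions $y_i=\rho_i/\rho$. The system of \cite{HeJu21} is the case $m_i=1$,
$\widetilde M_i=M_i$. The Onsager-symmetric coupling of \cite{GeJu24} corresponds to
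$\widetilde M_i=-M_i$. Our results cover both signs.

\subsection*{Notation}

Bold letters denote vectors indexed by the species. We set $\Omega_T=\Omega\times(0,T)$,
$w=\log\theta$, $s_+=\max\{s,0\}$, and $\log_+s=(\log s)_+$. The orthogonal projections of
$\R^n$ onto $(1,\ldots,1)^\perp$ and $(\sqrt{y_1},\ldots,\sqrt{y_n})^\perp$ are
$\Pi$ and $\Pi_y$, respectively. The measures $dx$, $ds$, $dt$ are often omitted.

\subsection{Mathematical ideas}

The entropy of the system is $\int_\Omega\rho\eta\,dx$, where
$$
  \eta(\bm y,\theta)=h(\bm y)-\log\theta,\qquad
  h(\bm y)=\sum_{i=1}^n\frac{y_i}{m_i}(\log y_i-1).
$$
Its production bounds $G_i=(2/m_i)\na\sqrt{y_i}$ and $\kappa^{1/2}\na w$ in
$L^2(\Omega_T)$. The energy balance takes the form
$$
  \rho\,\pa_t\theta=\diver(\kappa\na\theta+\theta b),\qquad |b|\le C|\bm G|.
$$
To integrate the Dufour flux $\theta b$, we want $\theta\in L^2(\Omega_T)$. If
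$\kappa\sim\theta^\alpha$ and we use only that $b\in L^2(\Omega_T)$,
truncation estimates give this bound for $\alpha>1-1/d$; see Section \ref{sec.nondeg}.
This misses hard spheres in three dimensions.

Our starting point is that $b$ is better than an arbitrary $L^2$ function. Since $h$ is
bounded, a ball of radius $r$ stores mixing entropy of order $r^d$ only. At
a temperature level $k$, heat leaves this ball in a time of order $r^2/\kappa(k)$.
We show that the integral of $|b|^2$ over the hot part of the ball during this time is at most
of order $\kappa(k)^{1/2}r^d$. The factor $\kappa(k)^{1/2}$ is the price for cutting
off the singularity of $\eta$ at $\theta=0$. The drift enters the estimate for $\theta/k$
through $|b|^2/\kappa(k)$, so we gain the small factor $\kappa(k)^{-1/2}$.

We exploit this gain geometrically. Call a set sparse at scale $r$ if it fills at most half
of every ball of radius at least $r$. If $\{\theta(t)>k\}$ is sparse at scale $r$ for all
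$t$, and the higher levels are sparse at suitably smaller scales, then Poincar\'e's inequality
turns heat conduction into a damping of rate $\kappa(k)/r^2$. As a result, a slightly higher
level is sparse at a considerably smaller scale (Lemma \ref{lem.key}). The assumption thus
improves itself, and an iteration gives rapid decay of the measure of $\{\theta>k\}$
(Lemma \ref{lem.iter}).

\subsection{State of the art}

For the isothermal Maxwell--Stefan equations, local strong solutions were found in
\cite{Bot11} and global weak solutions in \cite{JuSt13}. Weak--strong uniqueness is proved
in \cite{HJT22} and the entropy identity in \cite{BGT25}. Recently, Bothe obtained global
strong solutions for additive friction coefficients \cite{Bot26a} and for three species
\cite{Bot26b}.

Three papers are closest to ours. Helmer and J\"ungel \cite{HeJu21} introduced
\eqref{1.eq1}--\eqref{1.bic} and treated the case $d=3$, $\kappa\sim 1+\theta^2$, where they
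derived the bound $\theta\in L^{16/3}(\Omega_T)$. Georgiadis and J\"ungel \cite{GeJu24}
included Onsager symmetry and different molar masses under the same growth condition. They
also proved weak--strong uniqueness, provided that the temperature of the weak solution is
bounded, which is not known. Georgiadis \cite{Geo26} reached $\kappa=\theta^\alpha$ with
$0<\alpha\le 2$ in a setting without Dufour flux, in which the temperature solves a
decoupled porous-medium equation. His mobilities are proportional to $\theta$, so that his
model is not a special case of ours.

Cross effects have also been studied for stationary compressible mixtures \cite{BJPZ22},
for incompressible flows \cite{BuHa15,BPZ17}, and for energy-reaction-diffusion systems
\cite{FHKM22,Hop22}. In the evolution problems among these, structure and growth conditions
ensure that global a priori estimates control the energy flux.

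We borrow several tools. The approximation in entropy variables follows
\cite{HeJu21,Jue15}. Estimates on superlevel sets go back to De Giorgi, and our global
truncation estimates are of the type used in \cite{BoGa89}. Sparseness of superlevel sets
appears as a regularity criterion for the Navier--Stokes equations in \cite{Gru13}.
A mixing entropy weighted by a function of the solution is used in the isothermal
De Giorgi argument of \cite{Bot26a}. The uniqueness proof relies on the splitting into
essential and residual parts from \cite{FeNo12}. To our knowledge, the temperature estimate in
Lemmas \ref{lem.Phi}, \ref{lem.key}, and \ref{lem.iter} is new.

\subsection{Main results}

All constitutive functions below are continuous on
$\mathcal D=\{\bm\rho\in[0,\infty)^n:\rho_*\le\sum_i\rho_i\le\rho^*\}\times(0,\infty)$,
where $0<\rho_*\le\rho^*$. Our hypotheses are the following.

\begin{itemize}
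\item[(H1)] {\em Domain:} $\Omega\subset\R^d$ is a bounded connected Lipschitz domain,
$d\ge 1$, $n\ge 2$, $T>0$.

\item[(H2)] {\em Data:} $\theta_0>0$ and $\lambda\ge 0$ are constants;
$\rho_i^0\ge 0$ are measurable with $\rho_*\le\rho\le\rho^*$; $\theta^0\in L^\infty(\Omega)$ is
positive with $\log\theta^0\in L^1(\Omega)$. Either $m_1=\cdots=m_n$ or $\rho$ is constant.

\item[(H3)] {\em Diffusion coefficients:} Relations \eqref{1.sum} hold, and
$$
  M_{ij}=\sqrt{y_iy_j}\,A_{ij},\quad M_i=\theta\sqrt{y_i}\,S_i,\quad
  \widetilde M_i=\theta\sqrt{y_i}\,D_i,
$$
where $|A|+|\bm S|+|\bm D|\le C_M$. For some $c_M>0$ and all $\bm z\in\R^n$, $\xi\in\R$,
\begin{equation}\label{1.coer}
  A\bm z\cdot\bm z+(\bm D-\bm S)\cdot\bm z\,\xi+\kappa\xi^2
  \ge c_M\big(|\Pi_y\bm z|^2+\kappa\xi^2\big).
\end{equation}

\item[(H4)] {\em Heat conductivity:} $a(\theta)\le\kappa(\bm\rho,\theta)\le C_\kappa a(\theta)$,
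where $a>0$ is continuous and nondecreasing, and $a(s\theta)\le s^\gamma a(\theta)$ for
some $\gamma\ge 0$ and all $s\ge 1$, $\theta>0$. Moreover, either
\begin{itemize}
\item[(a)] $a\ge a_0>0$, or
\item[(b)] $a(\theta)=a_0\theta^\gamma$ with $a_0,\gamma>0$, and
$|\bm S|+|\bm D|\le C_M\theta^{\gamma/2+\gamma'}$ for some $\gamma'>0$ and all $\theta\le 1$.
\end{itemize}

\item[(H5)] {\em Reaction rates:} $\sum_i r_i=0$ and $r_i\ge -C_r\rho_i$ for $i=1,\ldots,n$.
\end{itemize}

We verify (H3) for the Maxwell--Stefan relations in Section \ref{sec.model}.
Hypothesis (H5) allows for $r_i=0$ and for mass-action kinetics with bounded rate
coefficients. It implies that $r_i$ is bounded, and that
$\mathcal R=\sum_i m_i^{-1}r_i\log y_i$ (with $0\cdot\log 0=0$) is upper semicontinuous and
bounded from above on $\mathcal D$.

A constant is called {\em structural} if it depends only on $\Omega$, $n$, $m_i$, $\rho_*$,
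$\rho^*$, $\lambda$, $c_M$, $C_M$, $C_\kappa$, $\gamma$, $\gamma'$, $a_0$, and $C_r$.
Conduction and Dufour effect at high temperatures are measured by
$$
  a_\infty=\lim_{\theta\to\infty}a(\theta)\in(0,\infty],\qquad
  \delta_\infty=\limsup_{\theta\to\infty}\,\sup_{\bm\rho}|\bm D(\bm\rho,\theta)|\le C_M .
$$

By \eqref{1.sum} and (H2), we may replace $q_j$ by $m_j^{-1}\log y_j$ in the fluxes. With
$G_j=(2/m_j)\na\sqrt{y_j}$, they become
\begin{equation}\label{1.flux}
  J_i=-\sqrt{y_i}\bigg(\sum_{j=1}^n A_{ij}G_j-S_i\na w\bigg),\qquad
  J_e=-\theta\kappa\na w-\theta\sum_{j=1}^n D_jG_j,
\end{equation}
and the entropy production is
$$
  P=\sum_{i,j=1}^n A_{ij}G_i\cdot G_j+\sum_{i=1}^n(D_i-S_i)G_i\cdot\na w+\kappa|\na w|^2 .
$$
Let $K(\theta)=\int_1^\theta a(s)^{1/2}s^{-1}ds$. A {\em weak solution} is a pair
$(\bm\rho,\theta)$ with $\rho_i\ge 0$, $\sum_i\rho_i=\rho$, $\theta>0$ a.e., and
$$
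  \sqrt{y_i},\ K(\theta)\in L^2(0,T;H^1(\Omega)),\qquad
  \theta,\ \log\theta\in L^\infty(0,T;L^1(\Omega)),
$$
such that $J_i\in L^2(\Omega_T)$, both terms of $J_e$ and the trace of $\theta$ are
integrable, and
\begin{align}
  \int_0^T\!\!\int_\Omega\big(\rho_i\pa_t\phi+J_i\cdot\na\phi+r_i\phi\big)
  +\int_\Omega\rho_i^0\phi(0) &= 0, \label{1.weak1} \\
  \int_0^T\!\!\int_\Omega\big(\rho\theta\pa_t\phi+J_e\cdot\na\phi\big)
  +\int_\Omega\rho\theta^0\phi(0) &= \lambda\int_0^T\!\!\int_{\pa\Omega}(\theta-\theta_0)\phi
  \label{1.weak2}
\end{align}
for all $\phi\in W^{1,\infty}(\Omega_T)$ with $\phi(T)=0$. Here $\na w$ means
$a(\theta)^{-1/2}\na K(\theta)$, and the trace of $\theta$ is defined through that of
$K(\theta)$. In case (a), we have $w\in L^2(0,T;H^1(\Omega))$ and
$\theta\in L^1(0,T;W^{1,1}(\Omega))$, and these notions are the usual ones.

\begin{theorem}[Existence and integrability]\label{thm.ex}
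Let (H1)--(H5) hold. For every $p\ge 3$ there is a number $\eps_p>0$, depending only on $p$ and
structural constants, with the following property. If
\begin{equation}\label{1.small}
  \delta_\infty^4<\eps_3\,a_\infty ,
\end{equation}
in particular if $a$ is unbounded or $\delta_\infty=0$, then \eqref{1.eq1}--\eqref{1.bic}
has a weak solution such that:
\begin{itemize}
\item[(i)] Whenever $\delta_\infty^4<\eps_pa_\infty$, we have $\theta\in L^p(\Omega_T)$ and
$J_e\in L^s(\Omega_T)$ for $s<2p/(p+2)$. If $a$ is unbounded or $\delta_\infty=0$, this
covers all $p<\infty$ and $s<2$.
\item[(ii)] If $\liminf_{\theta\to\infty}\theta^{-\alpha}a(\theta)>0$ for some $\alpha>0$, then
$\exp(\theta^\sigma)\in L^1(\Omega_T)$ for all $0<\sigma<\alpha/2$.
\item[(iii)] For a.e.\ $t\in(0,T)$,
\begin{equation}\label{1.ei}
  \int_\Omega\rho\eta(\bm y,\theta)(t)+\int_0^t\!\!\int_\Omega(P-\mathcal R)
  +\lambda\int_0^t\!\!\int_{\pa\Omega}\bigg(\frac{\theta_0}{\theta}-1\bigg)
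  \le\int_\Omega\rho\eta(\bm y^0,\theta^0).
\end{equation}
\item[(iv)] There exist $k_0,C_T>0$ such that for all $k\ge k_0$ and a.e.\ $t\in(0,T)$,
\begin{equation}\label{1.tail}
  \int_{\{\theta(t)>2k\}}\theta^{2+\gamma}dx\le\frac{C_T}{k}\int_{\{\theta(t)>k\}}|\na w|^2dx .
\end{equation}
\end{itemize}
\end{theorem}

Condition \eqref{1.small} involves neither $T$ nor the initial temperature and mass
fractions. It is void for $\kappa\sim 1+\theta^\alpha$ with any $\alpha>0$ and for
$\kappa\sim\log(2+\theta)$, and it holds for large constant conductivities. For
$\kappa\sim1+\theta^2$, part (ii) replaces the bound $\theta\in L^{16/3}(\Omega_T)$ by
$\exp(\theta^\sigma)\in L^1(\Omega_T)$ for all $\sigma<1$.

The first theorem of \cite{HeJu21} concerns non-dilute mixtures, whose diffusion matrix
does not degenerate when a species vanishes. For this situation, we use the following variants
of (H3) and (H5).
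\begin{itemize}
\item[(H3')] Hypothesis (H3) holds with $M_{ij}=A_{ij}$, $M_i=\theta S_i$,
$\widetilde M_i=\theta D_i$, and with $\Pi$ in place of $\Pi_y$.
\item[(H5')] The rates are defined and continuous where all $\rho_i>0$, and
$\sum_ir_i=0$, $|\bm r|\le C_r(1+|\Pi\bm q|)$, $\bm r\cdot\bm q\le C_r-c_r|\Pi\bm q|^2$
for some $c_r>0$.
\end{itemize}
Weak solutions are then defined with $G_i=\na\log y_i$ and without the factor
$\sqrt{y_i}$ in \eqref{1.flux}.

\begin{theorem}[Existence, non-dilute case]\label{thm.ex2}
Let (H1), (H2), (H3'), and (H4) hold with $m_i=1$ and
$$
  \liminf_{\theta\to\infty}\theta^{-\alpha}a(\theta)>0\quad\mbox{for some }\alpha>1-\frac1d .
$$
Assume either (H5'), or (H5) and $\int_\Omega\rho_i^0dx>0$ for all $i$. Then there is a weak
solution with $\rho_i>0$ a.e., $\log y_i\in L^2(0,T;H^1(\Omega))$,
$\theta\in L^p(\Omega_T)$, and $J_e\in L^s(\Omega_T)$ for
$$
  2<p<2\alpha+\frac2d\max\{1,\alpha\},\qquad s<\frac{2p}{p+2}.
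$$
\end{theorem}

\begin{remark}\rm
The setting of \cite[Theorem 1]{HeJu21} is the case $d=3$, $\alpha=2$ of
Theorem \ref{thm.ex2}, with the additional requirements that the initial data are bounded away
from zero and $\rho_i^0\in H^1(\Omega)$. Two hypotheses in the arXiv version of
\cite{HeJu21} need an adjustment, which we have made. First, bounded rates cannot satisfy
$\bm r\cdot\bm q\le-c_r|\Pi\bm q|^2$ for all $\bm q$, so (H5') permits linear growth. Second,
the bound $\sum_{i,j}M_{ij}z_iz_j\ge c_M\sum_i\rho_i(\Pi\bm z)_i^2$ in
\cite[Theorem 2]{HeJu21} conflicts with the boundedness of $M_{11}/\rho_1$ as $\rho_1\to0$.
For this reason, (H3) uses $\Pi_y$, as in \cite{GeJu24,HJT22}.
\end{remark}

Inequality \eqref{1.tail} can take over the role that the assumption
$\theta\in L^\infty(\Omega_T)$ plays in \cite[Theorem 2]{GeJu24}, at least for strong
solutions that stay away from vacuum.

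\begin{theorem}[Weak--strong uniqueness]\label{thm.wsu}
Let (H1)--(H5) hold with case (a) of (H4), and let $A$, $\bm S$, $\bm D$, $\kappa$, $\bm r$ be
locally Lipschitz continuous on the part of $\mathcal D$ where all $\rho_i>0$.
Let $(\bm\rho,\theta)$ be a weak solution satisfying \eqref{1.ei} and \eqref{1.tail}, such as
the solution of Theorem \ref{thm.ex}. Let $(\bar{\bm\rho},\bar\theta)$ be a weak solution with
the same data and $\log\bar y_i$, $\log\bar\theta\in W^{1,\infty}(\Omega_T)$. Then
$(\bm\rho,\theta)=(\bar{\bm\rho},\bar\theta)$ a.e.\ in $\Omega_T$.
\end{theorem}

We do not know whether \eqref{1.small} can be dropped for bounded conductivities, or
whether the exponents $\alpha/2$ and $1-1/d$ are optimal.

Section \ref{sec.model} relates (H3) to the Maxwell--Stefan relations. The three theorems are
then proved, in order, in Sections \ref{sec.ex}--\ref{sec.wsu}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

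\section{Modeling}\label{sec.model}

In the Maxwell--Stefan description, interspecies friction balances the thermodynamic forces:
\begin{equation}\label{2.MS}
  -\sum_{j\neq i}b_{ij}(\rho_jJ_i-\rho_iJ_j)=\rho_i\bigg(f_i-\sum_{j=1}^ny_jf_j\bigg),\quad
  f_i=\na q_i+\tau_i\na\log\theta,\quad\sum_{i=1}^nJ_i=0 .
\end{equation}
Suppose that the friction coefficients $b_{ij}=b_{ji}$ and the thermal diffusion ratios $\tau_i$
are continuous and bounded on $\mathcal D$, with $0<b_*\le b_{ij}\le b^*$. The inversion of
\eqref{2.MS} is known \cite{GeJu24,HJT22}. We recall it in order to check our hypotheses.

\begin{proposition}
Relations \eqref{2.MS} lead to mass fluxes of the form \eqref{1.eq1}. Hypothesis (H3) holds if
\begin{itemize}
\item[(i)] $J_e$ is given by \eqref{1.eq2} with $\widetilde M_i=M_i$, or
\item[(ii)] $J_e=-\kappa_0\na\theta+\theta\sum_i\tau_iJ_i$ with a continuous function
$\kappa_0>0$ such that $|\bm\tau|^2\le C\kappa_0$.
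\end{itemize}
In case (ii), $\widetilde M_i=-M_i$ and $\kappa$ is comparable to $\kappa_0$.
\end{proposition}

\begin{proof}
Set $e_i=\sqrt{y_i}$, $J_i=e_iI_i$, $B_{ii}=\sum_{j\neq i}b_{ij}y_j$, and
$B_{ij}=-b_{ij}e_ie_j$ for $i\neq j$. For positive densities, \eqref{2.MS} is equivalent to
$B\bm I=-\Pi_y(e_jf_j)_j$ and $\bm e\cdot\bm I=0$. We have $B\bm e=0$ and, by Lagrange's
identity,
$$
  b_*|\Pi_y\bm z|^2\le B\bm z\cdot\bm z=\sum_{i<j}b_{ij}(e_jz_i-e_iz_j)^2\le b^*|\Pi_y\bm z|^2 .
$$
Therefore, $A=(B+\bm e\otimes\bm e)^{-1}-\bm e\otimes\bm e$ is symmetric, bounded, and
continuous on $\mathcal D$. It satisfies $A\bm e=0$ and
$A\bm z\cdot\bm z\ge|\Pi_y\bm z|^2/b^*$, and $\bm I=-A(e_jf_j)_j$. This is \eqref{1.eq1} with
$\bm S=-A\bm t$, where $t_j=e_j\tau_j$.

In case (i), $\bm D=\bm S$, and \eqref{1.coer} follows. In case (ii), $\bm D=A\bm t$ and
$\kappa=\kappa_0+A\bm t\cdot\bm t$. The left-hand side of \eqref{1.coer} equals
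$A(\bm z+\xi\bm t)\cdot(\bm z+\xi\bm t)+\kappa_0\xi^2$, and we conclude from
$|\Pi_y\bm z|^2\le2|\Pi_y(\bm z+\xi\bm t)|^2+2C\kappa_0\xi^2$.
\end{proof}

Case (i) is the closure of \cite{HeJu21}, and case (ii) with $\tau_i=1/m_i$ gives the fluxes of
\cite{GeJu24}. (We do not impose the constraint of constant pressure stated there.) If $b_{ij}$
and $\tau_i$ do not depend on $\theta$, neither does $\bm D$. Thus Dufour coefficients
$\widetilde M_i$ that are linear in $\theta$ arise naturally.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{thm.ex}}\label{sec.ex}

We switch off the cross effects for temperatures outside an interval $(1/L,L)$. The resulting
problem has solutions with bounded temperature, for which nonlinear test functions are
admissible. We then estimate the temperature independently of $L$ and let $L\to\infty$.

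In this section, $c,C>0$ are structural constants. Constants $C_T$ may depend on all data and
on the chosen exponents, but not on $L$ or on the level $k$.

We start with two observations. Since $\sum_im_i\sqrt{y_i}G_i=\na\sum_iy_i=0$, the component of
$\bm G$ along $(\sqrt{y_i})_i$ is bounded by $C|\Pi_y\bm G|$. Moreover, \eqref{1.coer} remains
true if $\bm D-\bm S$ is multiplied by $\zeta\in[-1,1]$, because it holds for $\zeta=\pm1$. Thus,
for $\xi\in\R^d$,
\begin{equation}\label{3.coer}
  \sum_{i,j=1}^nA_{ij}G_i\cdot G_j+\zeta\sum_{i=1}^n(D_i-S_i)G_i\cdot\xi+\kappa|\xi|^2
  \ge c\big(|\bm G|^2+\kappa|\xi|^2\big).
\end{equation}
Next, fix finite-dimensional spaces $V_1\subset V_2\subset\cdots\subset
C^\infty(\overline\Omega)$ that contain the constants and whose union is dense in $H^1(\Omega)$.
We use the following variant of the Aubin--Lions lemma.

\begin{lemma}\label{lem.comp}
Let $(u_l)$ be bounded in $L^2(\Omega_T)$. Suppose that $(\int_\Omega\rho u_l\phi\,dx)_l$ is
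relatively compact in $L^2(0,T)$ for each $\phi\in\bigcup_NV_N$, and that for each $\eps>0$ there
is a bounded sequence $(u_l^\eps)$ in $L^2(0,T;H^1(\Omega))$ with
$\|u_l-u_l^\eps\|_{L^2(\Omega_T)}\le\eps$. Then $(u_l)$ is relatively compact in $L^2(\Omega_T)$.
\end{lemma}

\begin{proof}
Let $\pi_N$ be the orthogonal projection of $L^2(\Omega;\rho\,dx)$ onto $V_N$. By Rellich's
theorem, $\mathrm{Id}-\pi_N\to0$ in the operator norm from $H^1(\Omega)$ to $L^2(\Omega)$. Hence
$\sup_l\|u_l-\pi_Nu_l\|_{L^2(\Omega_T)}\to0$ as $N\to\infty$, while $(\pi_Nu_l)_l$ is relatively
compact for fixed $N$.
\end{proof}

{\em Step 1: solution of the truncated problem.}
Let $L>\max\{2,\theta_0,1/\theta_0,\|\theta^0\|_{L^\infty(\Omega)}\}$. Choose a continuous
function $\zeta:\R\to[0,1]$ that equals one on $[2/L,L/2]$ and vanishes outside $(1/L,L)$. Set
$\hat\theta=\min\{\max\{\theta,1/L\},L\}$. We evaluate all constitutive functions at
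$(\bm\rho,\hat\theta)$ and replace \eqref{1.flux} by $J_i=\sqrt{y_i}I_i$ and
$J_e=\hat\theta I_0$, where
\begin{equation}\label{3.flux}
  I_i=-\sum_{j=1}^nA_{ij}G_j+\zeta(\theta)S_i\frac{\na\theta}{\hat\theta},\quad
  I_0=-\kappa\frac{\na\theta}{\hat\theta}-b,\quad b=\zeta(\theta)\sum_{j=1}^nD_jG_j .
\end{equation}
The initial temperature is $\theta_L^0=\max\{\theta^0,1/L\}$. By \eqref{3.coer},
\begin{equation}\label{3.P}
  P_L:=-\sum_{i=1}^nI_i\cdot G_i-I_0\cdot\frac{\na\theta}{\hat\theta}
  \ge c\bigg(|\bm G|^2+\kappa\frac{|\na\theta|^2}{\hat\theta^2}\bigg).
\end{equation}

\begin{lemma}\label{lem.trunc}
The truncated problem has a solution with $y_i\ge0$, $\sum_iy_i=1$, $1/L\le\theta\le L$, and
\begin{align*}
  &\sqrt{y_i},\,\theta\in L^2(0,T;H^1(\Omega)),\qquad y_i,\,\theta\in C^0([0,T];L^2(\Omega)),\\
  &\pa_t(\rho y_i),\,\pa_t(\rho\theta)\in L^2(0,T;H^1(\Omega)').
\end{align*}
\end{lemma}

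\begin{proof}
We use a Galerkin method in entropy variables. For $\bm z\in\Pi\R^n$, let
$y_i(\bm z)=\exp(m_i(z_i-\ell))$, where $\ell\in\R$ is determined by $\sum_iy_i=1$. This map is
the inverse of $\bm y\mapsto\Pi h'(\bm y)$ on the open simplex. As $h''$ is positive definite, it
is smooth with a positive definite derivative on $\Pi\R^n$. Define $\eta_L\in C^2(\R)$ by
$\eta_L''(\theta)=\hat\theta^{-2}$ and $\eta_L(\theta_0)=\eta_L'(\theta_0)=0$, and let
$\theta(u)$ be the inverse of the bi-Lipschitz function $\eta_L'$.

Choose $\bm z_N^0\in\Pi(V_N)^n$ and $u_N^0\in V_N$ such that $\bm y(\bm z_N^0)\to\bm y^0$ and
$\theta(u_N^0)\to\theta_L^0$ in $L^2(\Omega)$. Then choose positive numbers $\mu_N\to0$ with
$\mu_N\|\bm z_N^0\|_{L^2(\Omega)}^2\le1$. We look for $\bm z(t)\in\Pi(V_N)^n$ and $u(t)\in V_N$
with these initial values such that, for $\phi\in V_N$ and $i=1,\ldots,n$,
\begin{align*}
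  \int_\Omega\pa_t\big(\rho y_i(\bm z)+\mu_Nz_i\big)\phi
  &=\int_\Omega(J_i\cdot\na\phi+r_i\phi),\\
  \int_\Omega\rho\,\pa_t\theta(u)\phi
  &=\int_\Omega J_e\cdot\na\phi-\lambda\int_{\pa\Omega}(\theta-\theta_0)\phi .
\end{align*}
The sum of the first $n$ equations is trivial. What remains is a system of ordinary differential
equations with a continuous positive definite mass matrix, and Peano's theorem gives a local
solution. We test with $z_i$ and $u$. Since $\na u=\na\theta/\hat\theta^2$ and
$(\theta-\theta_0)u\ge0$,
\begin{equation}\label{3.gal}
  \frac{d}{dt}\int_\Omega\Big(\rho h(\bm y)+\rho\eta_L(\theta)+\frac{\mu_N}{2}|\bm z|^2\Big)
  +\int_\Omega P_L\le\int_\Omega\mathcal R\le C .
\end{equation}
As $\eta_L$ grows quadratically, the solution extends to $[0,T]$. For fixed $L$, the functions
$\sqrt{y_i}$ and $\theta$ are bounded in $L^2(0,T;H^1(\Omega))$ uniformly in $N$, the fluxes are
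bounded in $L^2(\Omega_T)$, and $\mu_N\bm z\to0$ in $L^\infty(0,T;L^2(\Omega))$. For fixed $\phi$
and large $N$, the integrals $\int_\Omega(\rho y_i+\mu_Nz_i)\phi$ and
$\int_\Omega\rho\theta\phi$ are bounded in $H^1(0,T)$. By Lemma \ref{lem.comp}, a subsequence of
$(\bm y,\theta)$ converges in $L^2(\Omega_T)$ and a.e. The fluxes are linear in the weakly
converging quantities $\bm G$ and $\na\theta$, with bounded and a.e.\ converging coefficients.
So the limit solves the truncated problem. The equations give the regularity of the time
derivatives, and continuity in time follows by using $L^2(\Omega;\rho\,dx)$ as pivot space.

For $v=(\bm y,\theta)$, $\varphi\in W^{1,\infty}(\Omega)$, and $\Phi\in C^1(\R^{n+1})$ with
Lipschitz continuous gradient, we have the chain rule
\begin{equation}\label{3.chain}
  \frac{d}{dt}\int_\Omega\rho\Phi(v)\varphi=\big\langle\pa_t(\rho v),\Phi'(v)\varphi\big\rangle .
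\end{equation}
Indeed, it holds for the time mollifications $v_\eps$. Locally in time,
$\pa_t(\rho v_\eps)$ converges strongly in $L^2(H^1(\Omega)')$ and $\Phi'(v_\eps)\varphi$ converges
weakly in $L^2(H^1(\Omega))$. We take $\varphi=1$ and $\Phi=(\theta-L)_+^2+(1/L-\theta)_+^2$.
The drift $b$ vanishes where $\Phi\neq0$, and the boundary term is nonpositive since
$1/L<\theta_0<L$. Thus $\int_\Omega\rho\Phi$ remains zero, that is, $1/L\le\theta\le L$.
\end{proof}

In Steps 2--4, $(\bm y,\theta)$ is this solution. Note that $\hat\theta=\theta$ and
$\na\theta/\hat\theta=\na w$. Differential inequalities are understood in integrated form between
any two times in $[0,T]$.

\medskip
{\em Step 2: entropy inequalities.}
Let $\chi,\Psi\in C^\infty(\R)$ with $\chi\ge0$, and set $\psi=\Psi'$,
$$
  \Phi=\chi(w)h(\bm y)-\Psi(w),\qquad g=-\theta\pa_\theta\Phi=\psi-\chi'h,\qquad
  F=\sum_{i=1}^n\frac{\sqrt{y_i}\log y_i}{m_i}I_i .
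$$
We claim that, for $0\le\varphi\in W^{1,\infty}(\Omega)$,
\begin{equation}\label{3.loc}
  \frac{d}{dt}\int_\Omega\rho\Phi\varphi+\int_\Omega P_\Phi\varphi
  \le\int_\Omega(\chi F-gI_0)\cdot\na\varphi+\int_\Omega\chi\mathcal R\varphi
  +\lambda\int_{\pa\Omega}g\Big(1-\frac{\theta_0}{\theta}\Big)\varphi,
\end{equation}
where
$$
  P_\Phi=-\chi\sum_{i=1}^nI_i\cdot G_i-gI_0\cdot\na w-\chi'F\cdot\na w
  +I_0\cdot\big((\psi'-\chi''h)\na w-\chi'\na h\big).
$$
To see this, replace $h$ by $h(y_1+\eps,\ldots,y_n+\eps)$ with $0<\eps<1$. Then $\Phi$ is smooth
near the compact range of the solution, and \eqref{3.chain} applies. The test functions are
$m_i^{-1}\log(y_i+\eps)\chi\varphi$ and $-g\varphi/\theta$. We obtain \eqref{3.loc} as an
identity, with $\log(y_i+\eps)$ in place of $\log y_i$ and with the factor $y_i/(y_i+\eps)$ in
front of $I_i\cdot G_i$. Now $\sqrt{y_i}\log(y_i+\eps)$ is uniformly bounded,
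$\na y_i=m_i\sqrt{y_i}G_i$, and $G_i=0$ a.e.\ on $\{y_i=0\}$. Dominated convergence handles the
limit $\eps\to0$ in all terms except the reaction term. There, $r_i\log(y_i+\eps)\le C$ by (H5),
and Fatou's lemma gives \eqref{3.loc}. We also record that
\begin{equation}\label{3.bounds}
  -C\le h\le0,\quad|\na h|\le C|\bm G|,\quad|F|\le C(|\bm G|+|\bm S||\na w|),\quad
  |I_0|\le\kappa|\na w|+C|\bm G| .
\end{equation}

The choice $\chi=\varphi=1$, $\Psi(w)=w$ gives \eqref{1.ei} with $P_L$ and $\theta_L^0$ in place
of $P$ and $\theta^0$. If we add the balance of the total energy, divided by $\theta_0$, the
boundary integrand becomes $(\theta-\theta_0)^2/(\theta\theta_0)\ge0$. Hence
\begin{equation}\label{3.est}
  \sup_{0\le t\le T}\int_\Omega(\theta+|\log\theta|)
  +\int_0^T\!\!\int_\Omega\big(|\bm G|^2+\kappa|\na w|^2\big)\le C_T .
\end{equation}

Fix $\delta>\delta_\infty$. By \eqref{3.est}, every sufficiently large $k_0$, chosen
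independently of $L$, satisfies
\begin{equation}\label{3.k0}
\begin{aligned}
  &\log k_0\ge\max\{1,a(1)^{1/2}\},\qquad k_0\ge\max\{\theta_0,\|\theta^0\|_{L^\infty(\Omega)}\},\\
  &|\bm D|\le\delta\ \mbox{ for }\theta\ge k_0,\qquad
  |\{\theta(t)>k_0\}|\le|\Omega|/2\ \mbox{ for }t\in[0,T].
\end{aligned}
\end{equation}
For $k\ge k_0$, we set
$$
  \omega(k)=\min\{a(k)^{1/2},\log k\}\ge c .
$$
The entropy $\eta$ is unsuitable for local estimates, since we have no local control of
$-\log\theta$. The next lemma provides a nonpositive substitute. We localize with the weights
\begin{equation}\label{3.phi}
  \varphi(x)=\exp(-|x-x_0|/R),\qquad x_0\in\Omega,\ R>0,
\end{equation}
which satisfy $|\na\varphi|\le\varphi/R$.

\begin{lemma}[Modified entropy]\label{lem.Phi}
For each $k\ge k_0$, there is a function $\Phi$ of the above form such that
\begin{equation}\label{3.Phi1}
  -C\omega(k)-\log_+(\theta/k)\le\Phi\le0
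\end{equation}
and, for all weights \eqref{3.phi},
\begin{equation}\label{3.Phi2}
  \frac{d}{dt}\int_\Omega\rho\Phi\varphi+c\int_{\{\theta>k\}}|\bm G|^2\varphi
  \le\frac{C}{R^2}\int_\Omega(1+\kappa)\varphi+C(R^d+R^{d-1}).
\end{equation}
\end{lemma}

\begin{proof}
Fix a nondecreasing function $X\in C^\infty(\R)$ with $X(s)=e^s$ for $s\le-1$ and $X(s)=1$ for
$s\ge0$. Then $|X'|+|X''|\le CX$. For parameters $0<\beta\le1$ and $0<k_1\le k$, let
$$
  \psi(w)=X\big(\beta(w-\log k_1)\big),\qquad\Psi(w)=\int_{-\infty}^w\psi(s)ds .
$$
Then
\begin{equation}\label{3.Psi}
  0\le\Psi\le2/\beta+\log(k/k_1)+\log_+(\theta/k).
\end{equation}
We will choose $\beta$, $k_1$, and $\chi\in\{\psi,1\}$ such that \eqref{3.Phi1} holds and, with
$Y=\chi|\bm G|^2+\psi\kappa|\na w|^2$,
\begin{equation}\label{3.Y}
  P_\Phi\ge cY,\qquad|\chi F-gI_0|^2\le C(1+\kappa)Y,\qquad0\le g\le C .
\end{equation}
This implies \eqref{3.Phi2}. Indeed, we apply Young's inequality to the flux term in
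\eqref{3.loc} and use $\chi=1$ on $\{\theta>k\}$, $\mathcal R\le C$,
$\int_\Omega\varphi\le CR^d$, and
$\int_{\pa\Omega}\varphi\le C\|\varphi\|_{W^{1,1}(\Omega)}\le C(R^d+R^{d-1})$.

{\em Case (a) of (H4).} Let $k_1=k$ if $\omega(k)=a(k)^{1/2}$ and $k_1=1$ otherwise. Take
$\chi=\psi$ and $\beta=\beta_0a(k_1)^{-1/2}$ with $0<\beta_0\le a_0^{1/2}$. The derivatives
$\chi'$ and $\chi''$ are bounded by $C\beta\chi$ and vanish for $\theta\ge k_1$. For
$\theta<k_1$, we have $a_0\le\kappa\le Ca(k_1)$. Therefore, by \eqref{3.bounds},
\begin{align*}
  |P_\Phi-\chi P_L|&\le C\beta\chi\,1_{\{\theta<k_1\}}
  \big(|F||\na w|+|I_0|(|\na w|+|\bm G|)\big)\\
  &\le C\beta a(k_1)^{1/2}\chi\big(|\bm G|^2+\kappa|\na w|^2\big)=C\beta_0Y .
\end{align*}
In view of \eqref{3.P}, a small structural $\beta_0$ gives $P_\Phi\ge cY$. Furthermore,
$\chi\le g\le C\chi$ and $|\chi F-gI_0|\le C\chi(|\bm G|+\kappa|\na w|)$, which completes
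\eqref{3.Y}. For both values of $k_1$, \eqref{3.Phi1} follows from \eqref{3.Psi} and
\eqref{3.k0}.

{\em Case (b) of (H4).} Take $\chi=1$, so that $g=\psi$. Fix a structural $\beta\le\gamma'$ such
that $\psi'\le\psi/2$, and let $k_1\le1$. For $\theta\ge k_1$, we have $P_\Phi=P_L$. For
$\theta<k_1$, we have $\psi\ge c(\theta/k_1)^\beta\ge c\theta^{\gamma'}$, and hence
$|\bm S|^2+|\bm D|^2\le Ck_1^{\gamma'}\psi\kappa$. Using \eqref{3.coer} with $\xi=0$, we find
on this set that
$$
  P_\Phi=-\sum_{i=1}^nI_i\cdot G_i-(\psi-\psi')I_0\cdot\na w
  \ge c|\bm G|^2+\frac12\psi\kappa|\na w|^2-Ck_1^{\gamma'/2}(\psi\kappa)^{1/2}|\bm G||\na w| .
$$
A small structural $k_1$ gives $P_\Phi\ge cY$. Then $|\bm S|^2\le C\psi\kappa$ for all
$\theta>0$, and \eqref{3.bounds} yields the flux bound in \eqref{3.Y}. Finally, \eqref{3.Phi1}
follows from \eqref{3.Psi}, since $\log k\le C\omega(k)$ when $a(k)=a_0k^\gamma$.
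\end{proof}

{\em Step 3: temperature estimate.}
Let $R_0=\operatorname{diam}\Omega$ and $\Omega(x,r)=\Omega\cap B_r(x)$. For $x\in\Omega$,
$0<r\le e^2R_0$, and $u\in H^1(\Omega)$ with mean value $\bar u$ over $\Omega(x,r)$, it holds that
\begin{equation}\label{3.geo}
  |\Omega(x,r)|\ge cr^d,\qquad
  \int_{\Omega(x,r)}|u-\bar u|^2\le Cr^2\int_{\Omega(x,Cr)}|\na u|^2 .
\end{equation}
These standard properties of Lipschitz domains follow for small $r$ by flattening the boundary,
and otherwise from Poincar\'e's inequality on $\Omega$. We call a measurable set
$Z\subset\Omega$ {\em $r$-sparse} if
$$
  |Z\cap B_s(x)|\le\tfrac12|\Omega(x,s)|\quad\mbox{for all }x\in\Omega,\ s\ge r .
$$
For $r\ge R_0$, this just means that $|Z|\le|\Omega|/2$.

\begin{lemma}\label{lem.poin}
Let $\varphi=1$, or let $\varphi$ be a weight \eqref{3.phi} with $R\ge r$.
\begin{itemize}
\item[(i)] If $u\in H^1(\Omega)$ and $\{u\neq0\}$ is $r$-sparse, then
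$\int_\Omega u^2\varphi\le Cr^2\int_\Omega|\na u|^2\varphi$.
\item[(ii)] If $U>0$, $\log_+U\in H^1(\Omega)$, and $\{U>2^j\}$ is $2^{-j(1+\gamma/2)}r$-sparse
for all integers $j\ge0$, then
$$
  \int_\Omega U^\gamma(U-1)_+^2\varphi\le Cr^2\int_\Omega|\na\log_+U|^2\varphi .
$$
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume that $r\le R_0$. Since $u$ vanishes on half of $\Omega(x,r)$, we have
$\bar u^2|\Omega(x,r)|\le2\int_{\Omega(x,r)}|u-\bar u|^2$. So the second inequality in
\eqref{3.geo} holds with $\bar u$ omitted. Multiply it by $r^{-d}\varphi(x)$ and integrate over
$x\in\Omega$. The values of $\varphi$ on $B_{Cr}(x)$ are comparable, and Fubini's theorem gives
the claim.

(ii) Let $u_j=\min\{\log_+(2^{-j}U),\log2\}$. Then
$U^\gamma(U-1)_+^2\le C\sum_{j\ge0}2^{j(2+\gamma)}u_j^2$, as is seen by using $u_0$ on
$\{U\le2\}$ and $u_j$ on $\{2^{j+1}<U\le2^{j+2}\}$. By (i),
$2^{j(2+\gamma)}\int_\Omega u_j^2\varphi\le Cr^2\int_\Omega|\na u_j|^2\varphi$. It remains to
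note that $\sum_j|\na u_j|^2=|\na\log_+U|^2$.
\end{proof}

Define $f(U)=U-1-\log U$ for $U\ge1$ and $f(U)=0$ for $U<1$. This function has a Lipschitz
continuous derivative, and
\begin{equation}\label{3.f}
  \tfrac12(\log_+U)^2\le f(U)\le(U-1)_+^2,\qquad\log_+U\le1+f(U).
\end{equation}
Let $k\ge k_0$ and $U=\theta/k$. We test the energy equation with $(1/k-1/\theta)_+\varphi$.
The boundary term has a good sign because $k\ge\theta_0$. By \eqref{3.chain} and Young's
inequality,
\begin{align}
  \frac{d}{dt}\int_\Omega\rho f(U)\varphi
  &\le-\int_{\{\theta>k\}}(\kappa\na w+b)\cdot\big(\varphi\na w+(U-1)\na\varphi\big)\nonumber\\
  &\le\int_{\{\theta>k\}}\bigg(-\frac\kappa2|\na w|^2+\frac{2|b|^2}{\kappa}
  +\frac{2\kappa}{R^2}(U-1)^2\bigg)\varphi . \label{3.level}
\end{align}
For $\varphi=1$, the same holds without the last term. The following lemma is the core of the
proof.

\begin{lemma}[Local smallness]\label{lem.key}
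There are structural constants $c_*,C_*>0$ with the following property. Let $k\ge k_0$,
$\delta^2\le c_*a(k)$, and $0<r\le e^2R_0$. Suppose that $\{\theta(t)>2^jk\}$ is
$2^{-j(1+\gamma/2)}r$-sparse for all integers $j\ge0$ and all $t\in[0,T]$. Then
$$
  \int_{\Omega(x_0,r)}\Big(\log_+\frac{\theta(t)}{k}\Big)^2dx
  \le C_*\frac{\delta^2\omega(k)}{a(k)}\,r^d\quad\mbox{for all }x_0\in\Omega,\ t\in[0,T].
$$
\end{lemma}

\begin{proof}
Write $a=a(k)$. Take $\Phi$ from Lemma \ref{lem.Phi} and $\varphi$ from \eqref{3.phi} with
$R\ge r$, and introduce the functions of time
\begin{align*}
  &E=\int_\Omega\rho f(U)\varphi,\qquad H=\int_\Omega\rho\Phi\varphi,\qquad
  V=\int_\Omega U^\gamma(U-1)_+^2\varphi,\\
  &W=\int_{\{\theta>k\}}|\na w|^2\varphi,\qquad Q=\int_{\{\theta>k\}}|\bm G|^2\varphi .
\end{align*}
By \eqref{3.f} and Lemma \ref{lem.poin}(ii),
\begin{equation}\label{3.EVW}
  E\le CV\le Cr^2W\quad\mbox{for a.e. }t.
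\end{equation}
On $\{\theta>k\}$, we have $a\le\kappa\le C_\kappa aU^\gamma$ and $|b|\le\delta|\bm G|$. The last
term in \eqref{3.level} therefore contributes at most $CaR^{-2}V\le Ca(r/R)^2W$. We fix the ratio
$R/r$ as a large structural constant and obtain
\begin{equation}\label{3.E}
  \frac{dE}{dt}+\frac a4W\le\frac{2\delta^2}{a}Q .
\end{equation}
Next, $\kappa\le Ca(1+U^\gamma(U-1)_+^2)$ everywhere, $a\ge c$, and $R\le C$. Thus
\eqref{3.Phi2} and \eqref{3.EVW} give, with a structural constant $c_1>0$,
\begin{equation}\label{3.H}
  \frac{dH}{dt}+c_1Q\le CaR^{d-2}+CaW .
\end{equation}
Let $\mu=2\delta^2/(c_1a)\le2c_*/c_1$. When we add $\mu$ times \eqref{3.H} to \eqref{3.E}, the
terms with $Q$ cancel. For small $c_*$, we infer from \eqref{3.EVW} and $H\le0$ that
$$
  \frac{d}{dt}(E+\mu H)\le-\frac a8W+C\mu aR^{d-2}
  \le\frac{a}{R^2}\big(-c(E+\mu H)+C\mu R^d\big).
$$
The function $E+\mu H$ is continuous, and it is nonpositive at $t=0$ since $\theta_L^0\le k$.
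Consequently, $E+\mu H\le C\mu R^d$ on $[0,T]$. By \eqref{3.Phi1} and \eqref{3.f},
$-H\le C\omega(k)R^d+E$. If $c_*$ is so small that $\mu\le1/2$, it follows that
$E\le C\mu\omega(k)R^d$. The lemma is now a consequence of \eqref{3.f} and
$\varphi\ge1/e$ on $B_r(x_0)$.
\end{proof}

{\em Step 4: uniform estimates.}
We remove the sparseness assumption by iteration. The bound $\theta\le L$ serves only to start
the iteration and does not enter the result.

\begin{lemma}[Sparseness of hot regions]\label{lem.iter}
There is a structural constant $\eps_*>0$ with the following property. Let $k_0$ satisfy
\eqref{3.k0}, let $\ell_0=\log k_0$, and let $\Gamma\in C^1([\ell_0,\infty))$ be convex with
\begin{equation}\label{3.Gamma}
  \Gamma'\ge1+\frac\gamma2,\qquad
  \Gamma'(1+\log k)^2\,\frac{\delta^2\omega(k)}{a(k)}\le\eps_*\quad\mbox{for all }k\ge k_0 .
\end{equation}
Set $\Lambda_0=R_0e^{1+\Gamma(\ell_0+1)}$. Then $\{w(t)>\ell\}$ is
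$\Lambda_0e^{-\Gamma(\ell)}$-sparse for all $\ell\ge\ell_0$ and $t\in[0,T]$, and
\begin{equation}\label{3.decay}
  |\{(x,t)\in\Omega_T:w>\ell+1\}|\le C_Te^{-2\Gamma(\ell)}\quad\mbox{for all }\ell\ge\ell_0 .
\end{equation}
\end{lemma}

\begin{proof}
Call $\Lambda>0$ admissible if $\{w(t)>\ell\}$ is $\Lambda e^{-\Gamma(\ell)}$-sparse for all
$\ell\ge\ell_0$ and $t\in[0,T]$. These sets are $R_0$-sparse by \eqref{3.k0}, and they are empty
for $\ell\ge\log L$. Hence all large $\Lambda$ are admissible. We claim that if
$\Lambda\ge\Lambda_0$ is admissible, then so is $\Lambda/e$. After finitely many steps, this
gives an admissible number below $\Lambda_0$, so that $\Lambda_0$ is admissible too.

Let $\ell\ge\ell_0$ and $s_0=\Lambda e^{-1-\Gamma(\ell)}$. We have to show that $\{w(t)>\ell\}$
is $s_0$-sparse, and we may assume that $s_0<R_0$. Then $\Gamma(\ell)>\Gamma(\ell_0+1)$ and so
$\ell>\ell_0+1$. As $\Gamma'\ge1$, there exists $\ell'\in[\ell-1,\ell)$ with
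$\Gamma(\ell')=\Gamma(\ell)-1$. By convexity, $\ell-\ell'\ge1/\Gamma'(\ell'+1)$. Put
$$
  k=e^{\ell'}\ge k_0,\qquad r=\Lambda e^{-\Gamma(\ell')}=e^2s_0<e^2R_0 .
$$
The sparseness assumption of Lemma \ref{lem.key} holds because $\Lambda$ is admissible and
$\Gamma'\ge1+\gamma/2$. The condition $\delta^2\le c_*a(k)$ follows from \eqref{3.Gamma} and
$\omega\ge c$ if $\eps_*$ is small. By Lemma \ref{lem.key} and Chebyshev's inequality,
$$
  |\{w(t)>\ell\}\cap B_r(x)|\le C_*\frac{\delta^2\omega(k)}{a(k)}\frac{r^d}{(\ell-\ell')^2}
  \le C_*\eps_*e^{2d}s_0^d\le\frac12|\Omega(x,s_0)|
$$
for all $x\in\Omega$, where the last step uses \eqref{3.geo} and fixes $\eps_*$. This is the
required inequality for all radii $s\in[s_0,r]$. For $s\ge r$, it holds because the larger set
$\{w(t)>\ell'\}$ is $r$-sparse. The claim is proved.

To obtain \eqref{3.decay}, we apply Lemma \ref{lem.poin}(i) to $(w(t)-\ell)_+$ with $\varphi=1$,
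integrate in time, and use \eqref{3.est} and $\kappa\ge c$ on $\{\theta>k_0\}$.
\end{proof}

We make two choices of $\Gamma$. First, let $p\ge3$ and define
$$
  \eps_p=\eps_*^2(p+\gamma)^{-4}.
$$
If $\delta_\infty^4<\eps_pa_\infty$, we can choose $\delta>\delta_\infty$ and then $k_0$ such that
$\delta^4\le\eps_pa(k_0)$. Since $\omega\le a^{1/2}$, the function $\Gamma(\ell)=(p+\gamma)\ell$
satisfies \eqref{3.Gamma}, and \eqref{3.decay} gives
\begin{equation}\label{3.Lp}
  \|\theta\|_{L^p(\Omega_T)}\le C_T .
\end{equation}
By \eqref{1.small}, this applies to $p=3$. With the corresponding $k_0$ and $\Lambda_0$,
\begin{equation}\label{3.sparse}
  \{\theta(t)>k\}\mbox{ is }\Lambda_0k^{-3-\gamma}\mbox{-sparse for all }k\ge k_0,\ t\in[0,T].
\end{equation}
Second, in the situation of part (ii) of the theorem, let $\sigma<\sigma'<\alpha/2$ and
$\Gamma(\ell)=e^{\sigma'\ell}$. Since $\omega(k)\le\log k$, the second expression in
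\eqref{3.Gamma} is $O(k^{2\sigma'-\alpha}\log k)$. Thus \eqref{3.Gamma} holds for large $k_0$.
We obtain $|\{\theta>ek\}|\le C_T\exp(-2k^{\sigma'})$ for large $k$, and therefore
\begin{equation}\label{3.exp}
  \int_0^T\!\!\int_\Omega\exp(\theta^\sigma)\le C_T .
\end{equation}

\begin{lemma}[Energy flux]\label{lem.flux}
For $k\ge k_0$,
\begin{equation}\label{3.global}
  \sup_{0\le t\le T}\int_\Omega f(\theta/k)+\iint_{\{\theta>k\}}\kappa|\na w|^2\le\frac{C_T}{a(k)} .
\end{equation}
If \eqref{3.Lp} holds for some $p>2$, then $\kappa\na\theta$ and $\theta b$ are bounded in
$L^s(\Omega_T)$, and $\theta$ is bounded in $L^s(\pa\Omega\times(0,T))$, uniformly in $L$, for
$1<s<2p/(p+2)$.
\end{lemma}

\begin{proof}
Estimate \eqref{3.global} follows from \eqref{3.level} with $\varphi=1$ and \eqref{3.est}. Set
$\Theta=\theta(\kappa|\na w|+|b|)$. By \eqref{3.est}, $\Theta$ is bounded in
$L^2(\{\theta\le k_0\})$. On $Z_k=\{k<\theta\le2k\}\subset\Omega_T$, we have $\kappa\le Ca(k)$, so
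that $\iint_{Z_k}\Theta^2\le C_Tk^2$ by \eqref{3.global} and \eqref{3.est}. H\"older's inequality
gives
$$
  \iint_{Z_k}\Theta^s\le C_Tk^s|Z_k|^{1-s/2}\le C_Tk^{s-p(1-s/2)} .
$$
The exponent is negative, and we can sum over $k=2^jk_0$. In particular, $(\theta-k_0)_+$ is
bounded in $L^s(0,T;W^{1,s}(\Omega))$, which gives the bound for the trace.
\end{proof}

{\em Step 5: limit $L\to\infty$.}
We now write $(\bm y_L,\theta_L)$ for the solutions of Step 1 and pass to subsequences without
relabeling. By \eqref{3.est}, $\sqrt{y_{L,i}}$ and $K(\theta_L)$ are bounded in
$L^2(0,T;H^1(\Omega))$. For the latter, we use Poincar\'e's inequality and the fact that
$|\log\theta_L(t)|\le C_T$ on half of $\Omega$. In both cases of (H4), the functions
$a^{-1/2}\bm S$ and $a^{-1/2}\bm D$ are bounded. Hence the mass fluxes are bounded in
$L^2(\Omega_T)$. By Lemma \ref{lem.flux} with $p=3$, the energy fluxes and the traces of
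$\theta_L$ are bounded in $L^s$ for some $s>1$.

It follows that $\int_\Omega\rho y_{L,i}\phi$ and $\int_\Omega\rho\theta_L\phi$ are bounded in
$W^{1,s}(0,T)$ for $\phi\in\bigcup_NV_N$. The truncations
$\min\{\max\{\theta_L,\eps\},1/\eps\}$ are bounded in $L^2(0,T;H^1(\Omega))$ for fixed $\eps$. By
the $L^3$ bound, they approximate $\theta_L$ in $L^2(\Omega_T)$ uniformly in $L$. Lemma
\ref{lem.comp} yields
$$
  \bm y_L\to\bm y,\quad\theta_L\to\theta\quad\mbox{in }L^2(\Omega_T)\mbox{ and a.e.}
$$
By Fatou's lemma, $\theta,\log\theta\in L^\infty(0,T;L^1(\Omega))$. In particular, $\theta>0$
a.e., and the cutoff $\zeta(\theta_L)$ tends to one a.e. Moreover,
$$
  \bm G_L\rightharpoonup\bm G,\quad\na K(\theta_L)\rightharpoonup\na K(\theta)
  \quad\mbox{weakly in }L^2(\Omega_T).
$$

The mass fluxes are linear in $(\bm G_L,\na K(\theta_L))$ with bounded and a.e.\ converging
coefficients, so they converge weakly to $J_i$ from \eqref{1.flux}. The same argument applies to
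each term of the energy flux after multiplication by $\vartheta(\theta_L)$, for any
$\vartheta\in C_c(0,\infty)$. This identifies the weak $L^s$ limits of these terms with those in
\eqref{1.flux}. The reaction rates converge by dominated convergence. For the boundary term, we
apply $\|u\|_{L^2(\pa\Omega)}^2\le C\|u\|_{L^2(\Omega)}\|u\|_{H^1(\Omega)}$ to the difference of
bounded truncations of $K(\theta_L)$ and $K(\theta)$. This shows that the traces of $\theta_L$
converge in measure, and hence in $L^1$ by the $L^s$ bound. We conclude that
\eqref{1.weak1}--\eqref{1.weak2} hold.

Parts (i) and (ii) follow from \eqref{3.Lp}, \eqref{3.exp}, and Lemma \ref{lem.flux} by lower
semicontinuity. For (iii), note that $P_L$ is a nonnegative quadratic form in
$(\bm G_L,\na K(\theta_L))$ whose coefficients are bounded and converge a.e. Therefore
$\int_0^t\int_\Omega P\le\liminf\int_0^t\int_\Omega P_L$. The other terms in \eqref{1.ei} are
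handled by Fatou's lemma, using $\theta_L(t)\to\theta(t)$ in $L^1(\Omega)$ for a.e.\ $t$ and the
upper semicontinuity of $\mathcal R$. Finally, Fatou's lemma shows that \eqref{3.sparse} holds
for the limit at a.e.\ time. Lemma \ref{lem.poin}(ii) with $U=\theta(t)/k$, $\varphi=1$, and
$r=\Lambda_0k^{-3-\gamma}$ gives
$$
  \int_{\{\theta(t)>2k\}}\theta^{2+\gamma}
  \le C\Lambda_0^2k^{-4-\gamma}\int_{\{\theta(t)>k\}}|\na w|^2 ,
$$
which implies (iv). Theorem \ref{thm.ex} is proved.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{thm.ex2}}\label{sec.nondeg}

Under (H3'), the entropy flux $\sum_iJ_i\log y_i$ is no longer controlled by the entropy
production, so Lemma \ref{lem.Phi} is not available. We use the global estimate \eqref{3.global}
instead.

Now $G_i=\na\log y_i$, and $J_i=I_i$ in \eqref{3.flux}. Since $\sum_iy_iG_i=0$, we have
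$|\bm G|\le C|\Pi\bm G|$. Thus \eqref{3.coer} and \eqref{3.gal} remain valid, and
$|\na\sqrt{y_i}|\le|G_i|$. To pass to the limit in the Galerkin scheme, we also need
\begin{equation}\label{4.log}
  \|\log y_i\|_{L^2(0,T;H^1(\Omega))}\le\mbox{const}.
\end{equation}
Under (H5'), the term $\mathcal R=\bm r\cdot\bm q$ in \eqref{3.gal} bounds $\Pi\bm q$ in
$L^2(\Omega_T)$. Since some $y_j$ is at least $1/n$, we have
$|\log y_i|\le\log n+2|\Pi\bm q|$, and \eqref{4.log} follows. Under (H5), the test function
$\phi=1$ gives
$$
  \frac{d}{dt}\int_\Omega(\rho y_i+\mu_Nz_i)\ge-C_r\int_\Omega\rho y_i .
$$
As $\mu_N\bm z\to0$ in $L^\infty(0,T;L^2(\Omega))$, we find that
$\int_\Omega\rho y_i(t)\ge\frac12e^{-C_rT}\int_\Omega\rho_i^0>0$ for large $N$. Hence $y_i(t)$ is
bounded away from zero on a set whose measure is bounded away from zero, and Poincar\'e's
inequality gives \eqref{4.log}.

Because of \eqref{4.log}, the limit fractions are positive a.e., the weak limit of $G_i$ is
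$\na\log y_i$, and the rates converge a.e.\ and are bounded in $L^2(\Omega_T)$. Thus Lemma
\ref{lem.trunc} holds. The derivation of \eqref{3.loc} remains valid for $\chi=\varphi=1$ and
$\Psi(w)=w$, where $F$ does not occur; under (H5'), the reaction term converges by dominated
convergence. We obtain \eqref{3.est} and, by the arguments just given, \eqref{4.log} uniformly
in $L$. Inequality \eqref{3.level} and Lemma \ref{lem.flux} rely only on the energy equation and
\eqref{3.est}, so they hold as well.

It remains to prove \eqref{3.Lp}. Let $\alpha_1=\max\{1,\alpha\}$. For large $k$, estimates
\eqref{3.est} and \eqref{3.global}, the latter at the levels $k/2$ and $k$, show that
$$
  \sup_{0\le t\le T}|\{\theta(t)>k\}|\le C_Tk^{-\alpha_1},\qquad
  \iint_{\{\theta>k\}}|\na w|^2\le C_Tk^{-2\alpha}.
$$
The function $u=\log_+(\theta(t)/k)$ vanishes on half of $\Omega$. By H\"older's inequality and
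the Sobolev--Poincar\'e inequality for $u^2\in W^{1,1}(\Omega)$,
$$
  \|u\|_{L^2(\Omega)}^2\le|\{u>0\}|^{1/d}\|u^2\|_{L^{d/(d-1)}(\Omega)}
  \le C|\{u>0\}|^{1/d}\|u\|_{L^2(\Omega)}\|\na u\|_{L^2(\Omega)} .
$$
Consequently,
$$
  |\{(x,t)\in\Omega_T:\theta>2k\}|\le C\int_0^T\|u\|_{L^2(\Omega)}^2dt
  \le C_Tk^{-2\alpha-2\alpha_1/d}.
$$
This gives \eqref{3.Lp} for $p<2\alpha+2\alpha_1/d$. The upper bound exceeds $2$ because
$\alpha>1-1/d$. The passage to the limit in the equations in Step 5 needs \eqref{3.Lp} only for
one exponent $p>2$, and \eqref{4.log} identifies the limits of $G_i$ and $r_i$ as before. Theorem
\ref{thm.ex2} follows.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{thm.wsu}}\label{sec.wsu}

In this section, constants may depend on the data and on the strong solution. We collect the
states, entropy variables, fluxes, and sources in
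\begin{align*}
  &u=(\bm y,\theta),\qquad
  z=\eta'(u)=\Big(\frac{\log y_1}{m_1},\ldots,\frac{\log y_n}{m_n},-\frac1\theta\Big),\\
  &J=(J_1,\ldots,J_n,J_e),\qquad r=(\bm r,0).
\end{align*}
Bars refer to the strong solution. Set
$$
  \eta(u|\bar u)=\eta(u)-\eta(\bar u)-\bar z\cdot(u-\bar u),\qquad v=\eta''(\bar u)(u-\bar u).
$$
We start from \eqref{1.ei} and subtract the equations for $u$, tested with the Lipschitz function
$\bar z$. Then we use $\pa_t(\bar z\cdot\bar u-\eta(\bar u))=\bar u\cdot\pa_t\bar z$ and
$(u-\bar u)\cdot\pa_t\bar z=v\cdot\pa_t\bar u$. The equations for $\bar u$ can be tested with
$v\in L^1(0,T;W^{1,1}(\Omega))$, since $\pa_t\bar u$ and $\bar J$ are bounded. The boundary
integrands add up to $\lambda$ times
$$
  (\theta-\theta_0)\Big(\frac1\theta-\frac1{\bar\theta}\Big)
  +(\bar\theta-\theta_0)\frac{\theta-\bar\theta}{\bar\theta^2}
  =-\frac{\theta_0(\theta-\bar\theta)^2}{\theta\bar\theta^2}\le0 .
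$$
Hence, for a.e.\ $t$,
\begin{equation}\label{5.rel}
  \int_\Omega\rho\eta(u|\bar u)(t)\le\int_0^t\!\!\int_\Omega\mathcal I,\qquad
  \mathcal I=-P-J:\na\bar z-\bar J:\na v+\mathcal R-r\cdot\bar z-\bar r\cdot v .
\end{equation}
Let $2\varrho>0$ be a lower bound for all components of $\bar u$. We estimate $\mathcal I$
separately on the essential set $\{|u-\bar u|\le\varrho\}$ and on its complement, the residual
set.

On the essential set, $u$ stays in a compact set of positive states, and
$\eta(u|\bar u)\ge c|u-\bar u|^2$. There, $P=-J:\na z$ and $J=-\mathbb M(x,u)\na z$, where the
matrix $\mathbb M$ is Lipschitz continuous in $u$, uniformly in $x$. With $\Xi=\na(z-\bar z)$,
\begin{align*}
  \mathcal I&=-\mathbb M(x,u)\Xi:\Xi-\big(\mathbb M(x,u)-\mathbb M(x,\bar u)\big)\na\bar z:\Xi
  +\bar J:\na(z-\bar z-v)\\
  &\phantom{xx}{}+(r-\bar r)\cdot(z-\bar z)+\bar r\cdot(z-\bar z-v).
\end{align*}
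Since $\sum_{i=1}^nm_iy_i\Xi_i=-\sum_{i=1}^n(y_i-\bar y_i)\na\log\bar y_i$, condition
\eqref{1.coer} implies that $\mathbb M(x,u)\Xi:\Xi\ge c|\Xi|^2-C|u-\bar u|^2$. Furthermore,
$|\na(u-\bar u)|\le C(|\Xi|+|u-\bar u|)$, and
$$
  \na(z-\bar z-v)=\big(\eta''(u)-\eta''(\bar u)\big)\na(u-\bar u)
  +\big(\eta''(u)-\eta''(\bar u)-\eta'''(\bar u)(u-\bar u)\big)\na\bar u
$$
is bounded by $C|u-\bar u|(|\Xi|+|u-\bar u|)$. The reaction terms are bounded by
$C|u-\bar u|^2$. Young's inequality gives $\mathcal I\le C\eta(u|\bar u)$ on the essential set.

On the residual set, $\eta(u|\bar u)\ge c>0$ by convexity. We use \eqref{1.flux},
\eqref{3.coer}, $\mathcal R\le C$, and $a_0\le\kappa\le C(1+\theta^\gamma)$ to find that
$$
  \mathcal I\le-P+C(1+\theta)\big(1+|\bm G|+\kappa|\na w|\big)
  \le-c|\na w|^2+C(1+\theta^{2+\gamma}).
$$
Choose $k\ge k_0$ so large that $\{\theta>k\}$ lies in the residual set and $CC_T/k\le c$. By
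\eqref{1.tail}, the integral of $C\theta^{2+\gamma}$ over $\{\theta(t)>2k\}$ is absorbed by the
gradient term. What remains is bounded by a constant depending on $k$, and thus by
$C\eta(u|\bar u)$.

Altogether, $\int_\Omega\mathcal I\le C\int_\Omega\rho\eta(u|\bar u)$ for a.e.\ $t$. Gronwall's
lemma, applied to \eqref{5.rel}, shows that $\eta(u|\bar u)=0$ a.e., that is, $u=\bar u$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{99}

\bibitem{BGT25} L.~C.~Berselli, S.~Georgiadis, and A.~E.~Tzavaras. Absence of anomalous
dissipation for weak solutions of the Maxwell--Stefan system. {\em Nonlinearity} 38 (2025), 025018.

\bibitem{BoGa89} L.~Boccardo and T.~Gallou\"et. Non-linear elliptic and parabolic equations
involving measure data. {\em J. Funct. Anal.} 87 (1989), 149--169.

\bibitem{Bot11} D.~Bothe. On the Maxwell--Stefan approach to multicomponent diffusion. In:
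{\em Parabolic Problems}, Progr. Nonlinear Differential Equations Appl. 80, pp.~81--93.
Birkh\"auser, Basel, 2011.

\bibitem{Bot26a} D.~Bothe. Global strong solutions for Maxwell--Stefan diffusion with additive
friction coefficients. Preprint, 2026. arXiv:2609.06732.

\bibitem{Bot26b} D.~Bothe. Global strong solutions for the ternary Maxwell--Stefan diffusion
system. Preprint, 2026. arXiv:2610.00162.

\bibitem{BuHa15} M.~Bul\'{\i}\v{c}ek and J.~Havrda. On existence of weak solution to a model
describing incompressible mixtures with thermal diffusion cross effects.
{\em Z. Angew. Math. Mech.} 95 (2015), 589--619.

\bibitem{BJPZ22} M.~Bul\'{\i}\v{c}ek, A.~J\"ungel, M.~Pokorn\'y, and N.~Zamponi. Existence analysis
of a stationary compressible fluid model for heat-conducting and chemically reacting mixtures.
{\em J. Math. Phys.} 63 (2022), 051501.

\bibitem{BPZ17} M.~Bul\'{\i}\v{c}ek, M.~Pokorn\'y, and N.~Zamponi. Existence analysis for
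incompressible fluid model of electrically charged chemically reacting and heat conducting
mixtures. {\em SIAM J. Math. Anal.} 49 (2017), 3776--3830.

\bibitem{FeNo12} E.~Feireisl and A.~Novotn\'y. Weak--strong uniqueness property for the full
Navier--Stokes--Fourier system. {\em Arch. Ration. Mech. Anal.} 204 (2012), 683--706.

\bibitem{FHKM22} J.~Fischer, K.~Hopf, M.~Kniely, and A.~Mielke. Global existence analysis of
energy-reaction-diffusion systems. {\em SIAM J. Math. Anal.} 54 (2022), 220--267.

\bibitem{Geo26} S.~Georgiadis. Analysis of a nonisothermal Maxwell--Stefan system with degenerate
thermal conductivity. Preprint, 2026. arXiv:2606.13235.

\bibitem{GeJu24} S.~Georgiadis and A.~J\"ungel. Global existence of weak solutions and
weak--strong uniqueness for nonisothermal Maxwell--Stefan systems.
{\em Nonlinearity} 37 (2024), 075016. arXiv:2303.17693.

\bibitem{Gru13} Z.~Gruji\'c. A geometric measure-type regularity criterion for solutions to the 3D
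Navier--Stokes equations. {\em Nonlinearity} 26 (2013), 289--296.

\bibitem{HeJu21} C.~Helmer and A.~J\"ungel. Analysis of Maxwell--Stefan systems for heat
conducting fluid mixtures. {\em Nonlinear Anal. Real World Appl.} 59 (2021), 103263.
arXiv:2004.06440.

\bibitem{Hop22} K.~Hopf. Weak-strong uniqueness for energy-reaction-diffusion systems.
{\em Math. Models Methods Appl. Sci.} 32 (2022), 1015--1069.

\bibitem{HJT22} X.~Huo, A.~J\"ungel, and A.~E.~Tzavaras. Weak-strong uniqueness for
Maxwell--Stefan systems. {\em SIAM J. Math. Anal.} 54 (2022), 3215--3252.

\bibitem{Jue15} A.~J\"ungel. The boundedness-by-entropy method for cross-diffusion systems.
{\em Nonlinearity} 28 (2015), 1963--2001.

\bibitem{JuSt13} A.~J\"ungel and I.~V.~Stelzer. Existence analysis of Maxwell--Stefan systems for
multicomponent mixtures. {\em SIAM J. Math. Anal.} 45 (2013), 2421--2440.

\end{thebibliography}

\end{document}
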